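\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bFl}{\mathbf{Fl}}
\newcommand{\bGr}{\mathbf{Gr}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bOmega}{\bm{\Omega}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

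\begin{document}

\title{K-classes of Brill-Noether loci, one box at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H51, 14M15 (primary), 19E20, 05E05 (secondary)}
\keywords{Brill-Noether loci, degeneracy loci, connective K-theory, determinantal formulas}

\begin{abstract}
We give a short proof of the determinantal formula of Anderson, Chen, and Tarasca for skew degeneracy loci in connective K-theory, and of their formula for the Euler characteristic of a two-pointed Brill-Noether variety. The proof starts from a rectangular shape and removes one box at a time. Each step is a pushforward along a $\PP^1$-bundle, and changes a single row or column of the determinant. The argument works in every characteristic. It uses no desingularizations, no rational singularities, no permutations, and no earlier determinantal formula.
\end{abstract}

\maketitle

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field, with distinct marked points $P$ and $Q$. Fix sequences
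\[
 \bm a=(0\leq a_0<\cdots<a_r\leq d),\qquad \bm b=(0\leq b_0<\cdots<b_r\leq d).
\]
The \emph{two-pointed Brill-Noether variety} $G=G^{\bm a,\bm b}_d(C,P,Q)\subseteq G^r_d(C)$ consists of the linear series of degree $d$ and dimension $r$ whose vanishing orders are at least $\bm a$ at $P$ and at least $\bm b$ at $Q$. Its expected dimension is
\[
 \rho=g-\sum_{i=0}^r(g-d+a_i+b_{r-i}).
\]
Without marked points, Castelnuovo counted the points of $G$ when $\rho=0$, and Eisenbud-Harris \cite{eh} and Pirola \cite{p} found its genus when $\rho=1$. The genus in the two-pointed case was found in \cite{clpt}. Anderson, Chen, and Tarasca \cite{act} then computed $\chi(\OO_G)$ for every $\rho$, by means of a determinantal formula for degeneracy loci. Our purpose is to give a simpler proof of their two main theorems.

For integer sequences $l$ and $m$ of the same length, write $|l/m|=\sum_i(l_i-m_i)$. For $1\leq i\leq r+1$, put
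\begin{equation}\label{e.BNshape}
 \lambda_i=n+a_{r+1-i}-(r+1-i),\qquad \mu_i=n-b_{i-1}+i-1-g+d-r,
\end{equation}
where $n\geq0$ is large enough that $\mu_{r+1}\geq0$. Then $|\lambda/\mu|=g-\rho$.

\begin{thm}[{\cite[Theorem 1]{act}}]\label{t.BN}
If $\dim G=\rho$, then
\[
 \chi(\OO_G)=g!\sum_{l,m}\ \prod_{i=1}^{r+1}\binom{\mu_i}{\mu_i-m_i}\binom{-\lambda_i}{l_i-\lambda_i}\cdot
 \left|\frac{1}{(l_i-m_j+j-i)!}\right|_{1\leq i,j\leq r+1}.
\]
Here $l$ and $m$ run over the integer sequences with $l_i\geq\lambda_i$, $0\leq m_i\leq\mu_i$, and $|l/m|=|\lambda/\mu|+\rho$, and $1/k!=0$ for $k<0$.
\end{thm}

The degeneracy locus formula concerns vector bundles
\[
 E_{p_t}\subset\cdots\subset E_{p_1}\xrightarrow{\ \varphi\ }F_{q_1}\twoheadrightarrow\cdots\twoheadrightarrow F_{q_t}
\]
on a scheme $X$, of ranks $0<p_t<\cdots<p_1$ and $q_1>\cdots>q_t>0$. Embed the $E_{p_j}$ in $V=E_{p_1}\oplus F_{q_1}$ by the graph of $\varphi$, and view the $F_{q_i}$ as quotients of $V$. Let $\pi\colon\bGr(t,V)\to X$ be the Grassmann bundle, with tautological subbundle $S$. There are two loci, each defined by conditions for all $1\leq i,j\leq t$:
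\begin{align*}
 W&=\{\dim\ker(E_{p_j}\to F_{q_i})\geq 1+i-j\}\subseteq X,\\
 \Omega&=\{\dim(S\cap E_{p_j})\geq t+1-j,\ \ \dim\ker(S\to F_{q_i})\geq i\}\subseteq\bGr(t,V).
\end{align*}
The associated partitions are
\begin{equation}\label{e.shape}
 \lambda_i=q_i-t+i,\qquad \mu_j=p_j-(t+1-j),
\end{equation}
and the associated determinant is
\[
 \Delta_{\lambda/\mu}=\left|(1-\beta T)^{\mu_j-\lambda_i}\,c_{\lambda_i-\mu_j+j-i}(F_{q_i}-E_{p_j})\right|_{1\leq i,j\leq t}.
\]
The Chern classes are those of connective K-theory $CK_*$, which gives K-theory at $\beta=-1$ and Chow groups at $\beta=0$. An entry is evaluated by expanding in powers of $T$ and replacing $T^kc_m$ by $c_{m+k}$. Chern classes of negative index are then set to zero.

\begin{thm}[{\cite[Theorem 2.1]{act}}]\label{t.deg}
Let $X$ be a pure-dimensional Cohen-Macaulay scheme.
\begin{enumerate}[\rm(i)]
\item Each component of $\Omega$ has dimension at least $\dim X-|\lambda/\mu|$. If none has larger dimension, then $\Omega$ is Cohen-Macaulay and
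\[
 \pi_*[\Omega]=\Delta_{\lambda/\mu}\cdot[X]\quad\text{in }CK_*(X).
\]
\item Suppose $\mu\subseteq\lambda$. Each component of $W$ has dimension at least $\dim X-|\lambda/\mu|$. If none has larger dimension, then $W$ is Cohen-Macaulay and
\[
 [W]=\Delta_{\lambda/\mu}\cdot[X]\quad\text{in }CK_*(X).
\]
\end{enumerate}
\end{thm}

In \cite{act} this is stated for varieties with rational singularities, and the extension to Cohen-Macaulay $X$ is their Remark~2.2. Their Theorem~2 is part (ii) with $X$ smooth and $\beta=-1$.

The original proof builds on the determinantal formula for Grassmannian loci of Hudson-Ikeda-Matsumura-Naruse \cite{himn}. That determinant is rewritten and pushed down a Kempf-Laksov tower, using two further formulas of Anderson \cite{a}. To interpret the result, one identifies the universal $W$ with the Schubert variety of a 321-avoiding permutation, shows by Elkik's theorem that the universal $\Omega$ has rational singularities, and proves that $\Omega\to W$ is birational. Chan and Pflueger \cite{cp1,cp2} reach $\chi(\OO_G)$ for a general curve by another route, through limit linear series and relative Richardson varieties. The polynomials representing $[W]$, and related determinants, are studied combinatorially in \cite{m1,m2,ms,ay}.

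Our proof replaces all of these steps of \cite{act} by one induction, which handles $W$ and $\Omega$ by the same argument and never compares them. The same induction computes their dimensions, and the Grassmannian formula comes out as the case $\mu=\emptyset$. Apart from the formal properties of $CK_*$, the only input to Theorem~\ref{t.deg} is that Schubert conditions define reduced schemes and that Schubert varieties are Cohen-Macaulay. The original proof relies on these facts too.

The tools themselves are old. The $\PP^1$-correspondences are the geometric divided differences of Bernstein-Gelfand-Gelfand and Demazure \cite{bgg,d}, applied to degeneracy loci in \cite{f,fl,h}. The vanishing argument in Lemma~\ref{l.P1} goes back to Kempf \cite{k}. Letting a divided difference act on one row of a flagged determinant is the method of Wachs \cite{w}, carried over to K-theory by Matsumura \cite{m1}, and the calculation in Lemma~\ref{l.move} is the $\PP^1$ case of a pushforward in \cite[\S1]{a}. What we add is the observation that the loci $W$ and $\Omega$ are stable under the one-box correspondences, and that this alone reduces Theorem~\ref{t.deg} to a top Chern class. The deduction of Theorem~\ref{t.BN} in \S\S\ref{s.series}--\ref{s.euler} follows \cite{act}, with a shorter Chern character computation.

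The mechanism is already visible for $t=1$, where $W$ is the locus on which $E_p\to F$ has a kernel. For $p=1$ this is the zero scheme of a section. In general, $E_{p+1}\to F$ has a kernel exactly when $H\to F$ does for some $H$ in the pencil $E_{p-1}\subset H\subset E_{p+1}$. With $y=c_1(E_{p+1}/H)$, we have
\[
 c_m(F-H)=c_m(F-E_{p+1})+y\,c_{m-1}(F-E_{p+1}).
\]
Pushing forward along the pencil sends $1$ to $-\beta$ and $y$ to $1$, and so produces $(1-\beta T)\,c_{m-1}(F-E_{p+1})$. Thus removing a box lowers the index by one and contributes a factor $1-\beta T$.

\section{Background}\label{s.background}

Schemes are separated and of finite type over an algebraically closed field of any characteristic.

\subsection{Connective K-theory}

The group $CK_i(X)$ is the image of $K_\circ(\mathcal M_i)\to K_\circ(\mathcal M_{i+1})$, where $\mathcal M_i$ is the category of coherent sheaves on $X$ with support of dimension at most $i$. The natural map $CK_i\to CK_{i+1}$ is written $-\beta$. For a closed subscheme $Y$ of pure dimension $i$, the class $[Y]\in CK_i(X)$ is that of $\OO_Y$. We use the following standard properties; see \cite{cai}, \cite[Appendix A]{a}, and \cite{descent}.

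\begin{enumerate}[(a)]
\item There are flat pullbacks, proper pushforwards $\sum(-1)^kR^kf_*$, and Chern classes. They satisfy the base change, projection, and Whitney formulas. Pullback to a projective bundle is injective.
\item If $L$ and $L'$ are line bundles with first Chern classes $x$ and $y$, then $c_1(L^*\otimes L')=(y-x)/(1+\beta x)$.
\item The map $CK_i(X)\to K_\circ(X)$ turns $\beta$ into $-1$ and $c_1(L)$ into $1-[L^*]$. It is bijective for $i\geq\dim X$.
\item Let $Z$ be the zero scheme of a section of a rank $e$ bundle $\cN$ on a pure-dimensional Cohen-Macaulay scheme $Y$. Each component of $Z$ has codimension at most $e$. If all have codimension $e$, then $Z$ is Cohen-Macaulay and $[Z]=c_e(\cN)\cdot[Y]$.
\end{enumerate}

\subsection{Rank conditions}

For subbundles $A,B\subseteq V$, the condition $\dim(A\cap B)\geq k$ denotes the subscheme cut out by the minors of size $\rk A-k+1$ of $A\to V/B$. These minors generate a Fitting ideal of $V/(A+B)$, so the definition is symmetric in $A$ and $B$. This is how $W$ and $\Omega$ get their scheme structures.

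\begin{fact}\label{f.schubert}
Fix a chain of subspaces of a vector space. In the variety of complete flags $A_\bullet$, consider a subscheme defined by conditions $\dim(A_k\cap U)\geq r_{k,U}$, with the subspaces $U$ taken from the chain. This subscheme is reduced. If it is irreducible, it is a Schubert variety and is Cohen-Macaulay.
\end{fact}

Indeed, a single feasible condition defines a Schubert variety with its reduced structure \cite{he,f}. Ramanathan \cite{r} proved that intersections of Schubert varieties are reduced and that Schubert varieties are Cohen-Macaulay; see also \cite[Chapters 2--3]{bk}.

\subsection{\texorpdfstring{$\PP^1$}{P1}-bundles}

\begin{lemma}\label{l.P1}
Let $f\colon\PP\to M$ be the projectivization of a rank two bundle on a pure-dimensional scheme, and let $y$ be the first Chern class of the tautological quotient.
\begin{enumerate}[\rm(i)]
\item We have $f_*[\PP]=-\beta[M]$ and $f_*(y\cdot[\PP])=[M]$.
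\item Let $Z\subseteq\PP$ be a reduced closed subscheme which, locally on $M$, is cut out by forms of degree $0$ or $1$ in the fiber coordinates. Then $R^1f_*\OO_Z=0$, and $\OO_M\to f_*\OO_Z$ induces an isomorphism $\OO_{f(Z)}\cong f_*\OO_Z$, where $f(Z)$ has its reduced structure.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f_*\OO_\PP=\OO_M$ and $R^1f_*\OO_\PP=0$, and all direct images of a line bundle of fiber degree $-1$ vanish. By (c), this gives (i).

For (ii), the functor $R^1f_*$ is right exact because the fibers are curves. Hence $R^1f_*\OO_Z=0$. Locally on $M$, the ideal sheaf $\cI_Z$ is a quotient of a sum of copies of $\OO$ and $\OO(-1)$, so $R^1f_*\cI_Z=0$ as well. Therefore $\OO_M\to f_*\OO_Z$ is surjective. Since $Z$ is reduced, the kernel is the radical ideal of $f(Z)$.
\end{proof}

\section{The determinantal formula}\label{s.det}

We prove the formula for tautological flags first, and then specialize.

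\subsection{The universal loci}

Let $V$ be a bundle of rank $N=t+s$ on a pure-dimensional Cohen-Macaulay scheme $X$. Set
\[
 \bX=\bFl(V)\times_X\bFl(V),\qquad \pi\colon\bG=\bX\times_X\bGr(t,V)\to\bX .
\]
Let $A_\bullet$ and $B_\bullet$ be the two tautological complete flags, indexed by rank, and put $E_p=A_p$ and $F_q=V/B_{N-q}$.

Any two partitions $\lambda,\mu$ inside the rectangle $(s^t)$ determine integers $p_j,q_i$ by \eqref{e.shape}, and hence loci $\bW\subseteq\bX$ and $\bOmega\subseteq\bG$. The numbers $u_j=p_{t+1-j}$ and $v_i=N-q_i$ form two strictly increasing sequences in $\{1,\dots,N\}$. In terms of these, the definitions are symmetric in the two flags:
\begin{align*}
 \bW&=\{\dim(A_{u_j}\cap B_{v_i})\geq i+j-t\ \text{ for all }i,j\},\\
 \bOmega&=\{\dim(A_{u_j}\cap S)\geq j,\ \ \dim(B_{v_i}\cap S)\geq i\ \text{ for all }i,j\}.
\end{align*}
We write $Y\subseteq M$ for either $\bW\subseteq\bX$ or $\bOmega\subseteq\bG$. Over an open subset of $X$ on which $V$ is trivial, each of these schemes is the product of that subset with the corresponding scheme over a point.

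\begin{lemma}\label{l.reduced}
Suppose $X$ is a point. Then $Y$ is reduced, and it is Cohen-Macaulay if it is irreducible.
\end{lemma}

\begin{proof}
Project $\bW$ to the variety of flags $B_\bullet$, and $\bOmega$ to the Grassmannian. Both maps are $GL(V)$-equivariant, and the orbit maps from $GL(V)$ to their targets have Zariski local sections. So both are locally trivial. The fiber of the first is a scheme as in Fact~\ref{f.schubert}, and the fiber of the second is a product of two such schemes.
\end{proof}

The \emph{initial pair} is $(\lambda,\mu)=((s^t),\emptyset)$, for which $u_j=j$ and $v_i=i$. The conditions with $i=j=t$ then imply the others, so
\begin{equation}\label{e.initial}
 \bW=\{A_t=B_t\},\qquad \bOmega=\{A_t=S=B_t\}.
\end{equation}
Thus $\pi$ maps $\bOmega$ isomorphically onto $\bW$, and $\bW$ is the zero scheme of $E_t\to F_s$. It is smooth over $X$ with irreducible fibers, and has codimension $ts=|\lambda/\mu|$.

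\subsection{Removing a box}

A \emph{move} adds a box to $\mu$ or removes a box from $\lambda$, so that both remain partitions inside $(s^t)$. Equivalently, it raises one $u_j$ or one $v_i$ by $1$, keeping the sequences strictly increasing and bounded by $N$. A move lowers $|\lambda/\mu|$ by one, and every pair is obtained from the initial pair by moves. Primes will denote objects after the move.

Suppose the move raises $u_j=k$ to $k+1$. (For a move on $v$, exchange the two flags throughout.) Let
\[
 f\colon\PP=\PP(A_{k+1}/A_{k-1})\to M
\]
be the bundle of rank $k$ subspaces $H$ with $A_{k-1}\subset H\subset A_{k+1}$, and let $h\colon\PP\to M$ replace $A_k$ by $H$. The involution of $\PP$ which swaps $A_k$ and $H$ interchanges $f$ and $h$, so $h$ is also a $\PP^1$-bundle.

\begin{proposition}\label{p.move}
Let $Z=h^{-1}(Y)$. Then $f(Z)=Y'$, $f_*\OO_Z=\OO_{Y'}$, and $R^1f_*\OO_Z=0$.
\end{proposition}

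\begin{proof}
By the local product structure and flat base change, we may assume $X$ is a point. Then $Z$ and $Y'$ are reduced, by Lemma~\ref{l.reduced}.

The conditions defining $Z$ which involve $H$ have the form
\begin{equation}\label{e.H}
 \dim(H\cap U)\geq j-e_U,
\end{equation}
where $U$ runs through a chain and $e_U\geq0$. For $\bW$ we have $U=B_{v_i}$ and $e_U=t-i$. For $\bOmega$ we have $U=S$ and $e_U=0$. The other conditions are pulled back from $M$ by $f$. The locus $Y'$ is defined by these other conditions, together with \eqref{e.H} with $A_{k+1}$ in place of $H$.

Locally on $M$, the space $H$ is spanned by a basis of $A_{k-1}$ and one vector which is linear in the fiber coordinates. So the minors of $H\to V/U$ are forms of degree $0$ or $1$, and Lemma~\ref{l.P1}(ii) applies. It remains to show that $f(Z)=Y'$ as sets.

Since $H\subset A_{k+1}$, we have $f(Z)\subseteq Y'$. Conversely, take a closed point of $Y'$. The images of the spaces $A_{k+1}\cap U$ in the plane $A_{k+1}/A_{k-1}$ are nested, so we can choose a line $H/A_{k-1}$ lying in all the nonzero ones. If the image for $U$ is zero, then $H\cap U=A_{k+1}\cap U$, and \eqref{e.H} holds. If it is nonzero, then
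\[
 \dim(H\cap U)=\dim(A_{k-1}\cap U)+1\geq\dim(A_{u_{j-1}}\cap U)+1\geq j-e_U .
\]
The last inequality is one of the conditions defining $Y'$ when $j>1$. When $j=1$, we read $u_0=0$ and use $e_U\geq0$. So $H$ gives a point of $Z$ over the chosen point.
\end{proof}

\begin{corollary}\label{c.dim}
The scheme $\bOmega$ is Cohen-Macaulay of pure dimension $\dim\bX-|\lambda/\mu|$. The same holds for $\bW$ when $\mu\subseteq\lambda$.
\end{corollary}

\begin{proof}
Again we may assume $X$ is a point. By Proposition~\ref{p.move}, $Y'$ is the image of a $\PP^1$-bundle over $Y$. So a move preserves irreducibility and raises the dimension by at most one. Starting from \eqref{e.initial}, we see that every $Y$ is irreducible, and hence Cohen-Macaulay. We also see that
\[
 \delta=\dim\bX-|\lambda/\mu|-\dim Y
\]
is zero for the initial pair and never decreases under a move. To prove $\delta=0$ for a given pair, it therefore suffices to move on from it to some pair with $\delta=0$.

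For $\bOmega$, move on to $(\emptyset,(s^t))$. There $u_j=s+j$ and $v_i=s+i$, so all the conditions are automatic. Thus $\bOmega=\bG$ and $\delta=0$.

For $\bW$ with $\mu\subseteq\lambda$, move on to $(\lambda,\lambda)$. There $p_j-q_i=\lambda_j-\lambda_i+1+i-j\geq1+i-j$ for $j\leq i$, and the conditions with $j>i$ are vacuous. Thus $\bW=\bX$ and $\delta=0$.
\end{proof}

\subsection{The determinant}

We now check that $\Delta_{\lambda/\mu}$ obeys the same recursion as the loci, and has the same initial value.

\begin{lemma}\label{l.move}
For any move, $f_*h^*(\Delta_{\lambda/\mu}\cdot[\bX])=\Delta_{\lambda'/\mu'}\cdot[\bX]$.
\end{lemma}

\begin{proof}
We have $F_{q_i}-E_{p_j}=V-B_{v_i}-A_{p_j}$. So the moving bundle $A_k$ occurs in just one column of the determinant, and the move lowers $\lambda_i-\mu_j$ by one along that column. (For a move on $v$, read ``row'' for ``column''.) An entry of this column has the form $(1-\beta T)^ec_m(D-A_k)$, where $D$ is the quotient of $V$ by a member of the other flag. With $y=c_1(A_{k+1}/H)$, its pullback by $h$ is
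\[
 (1-\beta T)^ec_m(D-H)=(1-\beta T)^e\bigl(c_m(D-A_{k+1})+y\,c_{m-1}(D-A_{k+1})\bigr).
\]
The other columns have the same pullback by $h$ as by $f$. Expand the determinant along the distinguished column, and apply the projection formula and Lemma~\ref{l.P1}(i). The effect is to replace the entry above by
\[
 (1-\beta T)^e(c_{m-1}-\beta c_m)(D-A_{k+1})=(1-\beta T)^{e+1}c_{m-1}(D-A_{k+1}).
\]
This is the corresponding entry of $\Delta_{\lambda'/\mu'}$.
\end{proof}

\begin{lemma}\label{l.rectangle}
For the initial pair, $\Delta_{\lambda/\mu}=c_{ts}(E_t^*\otimes F_s)$.
\end{lemma}

\begin{proof}
Put $x_j=c_1(E_j/E_{j-1})$ and $y_k=c_1(\ker(F_k\to F_{k-1}))$. We compute with power series in these classes over $\ZZ[\beta]$. For $q\geq0$, consider the row vector
\[
 w_q=\bigl(c_{q+1-j}(F_q-E_j)\bigr)_{1\leq j\leq t}.
\]
After reversing the order of both the rows and the columns, the $i$-th row of our matrix is $(1-\beta T)^{-s}w_{s+i-1}$.

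Let $R$ be the $t\times t$ matrix with $-x_1,\dots,-x_t$ on the diagonal, $1$'s just above it, and zeros elsewhere. The Whitney formula gives
\[
 c_{m+1}(F_q-E_j)=c_{m+1}(F_q-E_{j-1})-x_j\,c_m(F_q-E_j),
\]
and the first term on the right vanishes when $j=1$ and $m\geq q$. Hence $T^{k+1}w_q=(T^kw_q)R$ for all $k\geq0$. The Whitney formula also gives $w_{q+1}=Tw_q+y_{q+1}w_q=w_q(R+y_{q+1})$. So the $i$-th row equals
\[
 \Bigl(w_0\prod_{k=s+1}^{s+i-1}(R+y_k)\Bigr)\cdot\prod_{k=1}^s(R+y_k)(1-\beta R)^{-1}.
\]
Since $w_0=(1,0,\dots,0)$, the vector in large parentheses has $1$ in position $i$ and zeros after it. These vectors therefore form a matrix of determinant $1$. The remaining factor is a triangular matrix independent of $i$. Its determinant is
\[
 \prod_{j=1}^t\prod_{k=1}^s\frac{y_k-x_j}{1+\beta x_j},
\]
which equals $c_{ts}(E_t^*\otimes F_s)$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.deg}]
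We first claim that in $CK_*(\bX)$,
\begin{equation}\label{e.universal}
 \pi_*[\bOmega]=\Delta_{\lambda/\mu}\cdot[\bX],\qquad\text{and}\qquad [\bW]=\Delta_{\lambda/\mu}\cdot[\bX]\ \text{ if }\mu\subseteq\lambda.
\end{equation}
For the initial pair, this follows from \eqref{e.initial}, (d), and Lemma~\ref{l.rectangle}. For a move, Proposition~\ref{p.move} and Corollary~\ref{c.dim} give $f_*h^*[\bOmega]=[\bOmega']$, and also $f_*h^*[\bW]=[\bW']$ if $\mu'\subseteq\lambda'$. In the latter case $\mu\subseteq\mu'\subseteq\lambda'\subseteq\lambda$, so the inductive hypothesis is available. The operator $f_*h^*$ commutes with $\pi_*$ by base change. So \eqref{e.universal} follows by induction from Lemma~\ref{l.move}.

Now take the data of the theorem, with $V=E_{p_1}\oplus F_{q_1}$. Replacing $X$ by a tower of projective bundles affects neither the hypotheses nor, by (a), the conclusions. So we may assume that the given subbundles $E_{p_j}$ and $\ker(V\to F_{q_i})$ belong to complete flags $A^0_\bullet$ and $B^0_\bullet$ on $X$. These define a section $\sigma\colon X\to\bX$, under which
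\[
 W=\bW\cap\sigma(X),\qquad \Omega=\bOmega\cap\pi^{-1}\sigma(X).
\]

Like the diagonal of a flag bundle (cf.\ \cite{f}), the subscheme $\sigma(X)$ is a zero scheme. On $\bX$, let $\mathfrak a\subseteq\End V$ consist of the maps sending $A_k$ into $A^0_k$ for all $k$. In local frames adapted to $A_\bullet$ in the source and $A^0_\bullet$ in the target, these are the upper triangular matrices, so $\mathfrak a$ is a subbundle of corank $\binom N2$. Define $\mathfrak b$ in the same way from $B_\bullet$ and $B^0_\bullet$. The identity of $V$ gives a section of
\[
 \cN=(\End V)/\mathfrak a\ \oplus\ (\End V)/\mathfrak b
\]
whose zero scheme is $\sigma(X)$. The rank of $\cN$ is $e=N(N-1)=\dim\bX-\dim X$.

By Corollary~\ref{c.dim}, we can apply (d) to this section on $\bOmega$, and on $\bW$ when $\mu\subseteq\lambda$. This gives the dimension bounds, and the Cohen-Macaulay property in the case of equality. In that case, (d) and \eqref{e.universal} also give
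\[
 \sigma_*\pi_*[\Omega]=c_e(\cN)\cdot\pi_*[\bOmega]=\Delta_{\lambda/\mu}\cdot c_e(\cN)\cdot[\bX]=\sigma_*(\Delta_{\lambda/\mu}\cdot[X]),
\]
and likewise $\sigma_*[W]=\sigma_*(\Delta_{\lambda/\mu}\cdot[X])$. Pushing forward along $\bX\to X$ finishes the proof.
\end{proof}

\begin{remark}
We have used all the conditions defining $W$. Those with $i=j$ do not suffice in general, contrary to a statement in \cite[\S1.3]{act}. For a generic $2\times2$ matrix $(z_{ij})$ and $(p_1,p_2)=(q_1,q_2)=(2,1)$, they give $z_{11}=z_{12}z_{21}=0$, and $W$ is only one of the two components. The statements of the theorems are unaffected.
\end{remark}

\section{Linear series as a degeneracy locus}\label{s.series}

We recall the construction of \cite[\S3]{act}. Let $X=\Pic^d(C)$ and $t=r+1$, and assume for now that $n>2g$. Let $\cL$ be a Poincar\'e bundle on $C\times X$ which is trivial along $\{P\}\times X$, and let $\pr$ be the projection to $X$. Put
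\[
 E_{p_j}=\pr_*\cL(nP-b_{j-1}Q),\qquad F_{q_i}=\pr_*\bigl(\cL(nP)/\cL(-a_{t-i}P)\bigr).
\]
The line bundles defining $E_{p_j}$ are non-special on the fibers. So these are vector bundles of ranks $p_j=n+d-b_{j-1}+1-g$ and $q_i=n+a_{t-i}$. With the natural maps, they form the data of Theorem~\ref{t.deg}, and \eqref{e.shape} becomes \eqref{e.BNshape}.

\begin{lemma}\label{l.G}
For these bundles, $\Omega\cong G$ as schemes over $X$.
\end{lemma}

\begin{proof}
Inside $G^r_d(C)$, the scheme $G$ is defined by asking that the maps evaluating sections on $a_iP$ and on $b_iQ$ have rank at most $i$, for $0\leq i\leq r$.

Two of the conditions defining $\Omega$ say that $S\subseteq E_{p_1}$ and that $S\to F_{q_t}$ vanishes. As $P\neq Q$, together they say that $S$ is a family of $t$-dimensional spaces of sections of $\cL(-a_0P-b_0Q)$. So they define the subscheme of $G^r_d(C)$ given by the two conditions with $i=0$.

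On this subscheme, $S\to F_{q_i}$ is evaluation on $a_{t-i}P$ followed by the inclusion of a subbundle. Both $S\to V/E_{p_j}$ and evaluation on $b_{j-1}Q$ are the map $S\to E_{p_1}/E_{p_j}$ followed by the inclusion of a subbundle. Such inclusions do not change ideals of minors, so the remaining conditions agree as well.
\end{proof}

\section{The Euler characteristic}\label{s.euler}

Set $\beta=-1$, and write $c^K$ for the resulting K-theoretic Chern classes. Chern characters take values in the rational Chow ring of $X=\Pic^d(C)$ modulo numerical equivalence. Let $\theta$ be the class of the theta divisor. We use the classical formulas
\[
 \int_X\theta^g=g!,\qquad \ch(E_{p_j})=p_j-\theta,\qquad \ch(F_{q_i})=q_i;
\]
see \cite[Chapter VII]{acgh} or \cite[Example 14.4.5]{fit}. The second is equivalent to $c(-E_{p_j})=e^\theta$, and the third holds because $F_{q_i}$ is filtered by trivial line bundles.

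\begin{proof}[Proof of Theorem~\ref{t.BN}]
By the splitting principle, $\log\sum_m\ch c^K_m(F_{q_i}-E_{p_j})\,z^m$ is the signed sum of
\[
 \log\bigl(1+z(1-e^{-x})\bigr)=zx+O(x^2)
\]
over the Chern roots $x$ of $F_{q_i}$ and $E_{p_j}$. By the formulas above, the signed power sums of these roots are $\theta$ in degree one and zero in higher degrees. So the sum is $z\theta$, and
\[
 \ch c^K_m(F_{q_i}-E_{p_j})=\gamma_m:=\theta^m/m!\qquad\text{for all }i,j,
\]
with $\gamma_m=0$ for $m<0$.

By hypothesis, $\dim G=\rho=\dim X-|\lambda/\mu|$, so Theorem~\ref{t.deg}(i) applies to $\Omega\cong G$. The Todd class of $X$ is $1$, and Hirzebruch-Riemann-Roch gives
\[
 \chi(\OO_G)=\int_X\left|(1+T)^{-\lambda_i}(1+T)^{\mu_j}\,\gamma_{\lambda_i-\mu_j+j-i}\right|_{1\leq i,j\leq t},
\]
where $T$ now raises the index of $\gamma$. The right side depends only on the differences $\lambda_i-\mu_j$, so we may drop the assumption $n>2g$. The $(i,j)$ entry is
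\[
 \sum_{l_i\geq\lambda_i}\ \sum_{0\leq m_j\leq\mu_j}\binom{-\lambda_i}{l_i-\lambda_i}\binom{\mu_j}{\mu_j-m_j}\gamma_{l_i-m_j+j-i}.
\]
By linearity in the rows and in the columns, the determinant equals
\[
 \sum_{l,m}\ \prod_{i=1}^t\binom{\mu_i}{\mu_i-m_i}\binom{-\lambda_i}{l_i-\lambda_i}\cdot\left|\frac1{(l_i-m_j+j-i)!}\right|_{1\leq i,j\leq t}\theta^{|l/m|}.
\]
Integration keeps the terms with $|l/m|=g=|\lambda/\mu|+\rho$, and replaces $\theta^g$ by $g!$.
\end{proof}

\end{document}
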